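\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\bdim}{{\bf dim}\,}
\newcommand{\bc}{{\bf c}}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bn}{{\bf n}}
\newcommand{\jM}{{\mathbb M}}
\newcommand{\jU}{{\mathbb U}}
\newcommand{\jV}{{\mathbb V}}
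\newcommand{\jL}{{\mathbb L}}
\newcommand{\jK}{{\mathbb K}}
\newcommand{\jX}{{\mathbb X}}
\newcommand{\jY}{{\mathbb Y}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title{Singularities of quiver Grassmannians beyond Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proven that every irreducible quiver Grassmannian of minimal dimension for a Euclidean quiver is, with its reduced structure, a normal local complete intersection with rational singularities. The statement fails for every wild quiver, so it characterizes the Dynkin and Euclidean quivers. For an arbitrary acyclic quiver, the Grassmannian of subrepresentations of dimension vector $\bdim P$ in the sum of a projective $P$ and an injective $I$ is shown to be normal exactly when the Tits form is positive on an explicit finite set.
\end{abstract}
\maketitle

\section{Introduction}

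\subsection{Motivation}
Let $P$ be a projective and $I$ an injective representation of a Dynkin quiver. Cerulli Irelli, Feigin and Reineke proved that the \emph{principal} quiver Grassmannian $\Gr_{\bdim P}(P\oplus I)$ is an irreducible normal local complete intersection of dimension $\bra\bdim P,\bdim I\ket$ \cite[Theorem 1.1]{CFR1}. They later showed that it is regular in codimension two \cite{CFR2}. The degenerate flag varieties, which arise in equioriented type $A$, have rational singularities \cite{FF} and are Schubert varieties \cite{CL}. Normality extends to the irreducible flat linear degenerations of flag varieties \cite{CFFFR}. Recently, the irreducible members of minimal dimension in the family containing $\Gr_{\bdim P}(P\oplus I)$ were determined in \cite{CFR3}, under a mild assumption on $P$ and $I$, as conjectured in \cite{FeF}.

All of these results concern Dynkin quivers. Outside Dynkin type, singular quiver Grassmannians were studied for indecomposable representations of the Kronecker quiver in \cite{CE}, and were related to the representation type in \cite{LW}. For wild quivers every projective variety occurs \cite{Re,Ri3}. In this paper we determine how far the theorem of \cite{CFR1} extends when both the quiver and the representation are allowed to vary.

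\subsection{Main results}
Let $Q$ be a connected quiver without oriented cycles, with Euler form $\bra\_,\_\ket$ and Tits form $q$. Let $M$ be a complex representation of dimension vector $\bd=\be+\bff$. Every component of the scheme $\Gr_\be(M)$ has dimension at least $\bra\be,\bff\ket$. We say that $\Gr_\be(M)$ has \emph{minimal dimension} if it is non-empty of exactly this dimension. For a Euclidean quiver, $\delta$ denotes the minimal positive imaginary root.

\begin{thm}\label{A}
Let $Q$ be a Dynkin or Euclidean quiver, and let $Z=\Gr_\be(M)$ be irreducible of minimal dimension. Then $Z_{\rm red}$ is a normal local complete intersection variety with rational singularities. The scheme $Z$ is itself reduced, except possibly when $Q$ is Euclidean and $\bra\be,\delta\ket=\bra\bff,\delta\ket=0$.
\end{thm}

There is no assumption on $M$. The proof covers Dynkin quivers along the way, but its substance is the Euclidean case. There, subrepresentations come in continuous families and may have self-extensions, and the stratification by isomorphism types used in \cite{CFR1} is no longer finite. The class of quivers cannot be enlarged:

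\begin{thm}\label{B}
Every connected wild quiver has a quiver Grassmannian which is reduced, irreducible and of minimal dimension, but not normal.
\end{thm}

For principal quiver Grassmannians we can nevertheless treat all quivers. We work in the setting of \cite[Proposition 3.1]{CFR1}, without the Dynkin assumption.

\begin{thm}\label{C}
Let $Q$ be arbitrary, and let $X$ and $Y$ be representations with $\Ext^1(X,X)=\Ext^1(Y,Y)=\Ext^1(X,Y)=0$. Let $\Sigma$ be the set of all $\bc$ such that $X$ has a quotient and $Y$ has a subrepresentation of dimension vector $\bc$. Put $Z=\Gr_{\bdim X}(X\oplus Y)$.
\begin{enumerate}
\item $Z$ is connected of dimension $\bra\bdim X,\bdim Y\ket-\min_{\bc\in\Sigma}q(\bc)$.
\item The following are equivalent: $q\ge0$ on $\Sigma$; $Z$ is Cohen--Macaulay; $Z$ is a reduced local complete intersection.
\item The following are equivalent: $q>0$ on $\Sigma\setminus\{0\}$; $Z$ is irreducible; $Z$ is normal; $Z$ is a normal local complete intersection with rational singularities.
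\end{enumerate}
\end{thm}

For $X=P$ and $Y=I$ the set $\Sigma$ is given by linear inequalities (Corollary \ref{principal}).

Examples for the Kronecker quiver show that the other features of Theorem \ref{A} are sharp as well. The scheme $Z$ can be non-reduced, the singularities need not be terminal, and the assumption of minimal dimension cannot be dropped. Our example for the last point is a non-reduced scheme. We do not know whether a reduced and irreducible quiver Grassmannian of Euclidean type and of larger dimension must be a normal local complete intersection.

We use Musta\c{t}\u{a}'s criterion \cite{Mu}, which reduces rational singularities to dimension estimates for jet schemes. It was applied to moment maps of quivers by Budur \cite{Bu} and Vernet \cite{Ve}. The main step here is Proposition \ref{key}: under the assumptions of Theorem \ref{A}, with $Z$ reduced, one has $\Ext^1(U_0,M/U)=0$ for \emph{every} $U\in Z$ and general $U_0\in Z$.

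\subsection{Outline of the paper}
In Section \ref{GF} we collect facts on quivers, quiver Grassmannians and jets.\\
In Section \ref{VE} we settle reducedness and prove the vanishing of extension groups.\\
In Section \ref{JN} we estimate the jet schemes and prove Theorem \ref{A}.\\
In Section \ref{PG} we prove Theorem \ref{C}.\\
Section \ref{WE} contains the proof of Theorem \ref{B} and the examples.

\section{General facts on quiver Grassmannians and jets}\label{GF}

\subsection{Representations of quivers}
We write $[A,B]=\dim\Hom(A,B)$ and $[A,B]^1=\dim\Ext^1(A,B)$. Both are upper semicontinuous in families, and their difference is $\bra\bdim A,\bdim B\ket$. We call $A$ \emph{rigid} if $[A,A]^1=0$, and a \emph{brick} if $[A,A]=1$. The number of indecomposable summands of $A$, counted with multiplicity, is $s(A)$. Since ${\rm rep}(Q)$ is hereditary, $\Ext^1(A,B)$ surjects onto $\Ext^1(A',B')$ for every subrepresentation $A'$ of $A$ and every quotient $B'$ of $B$. We use this throughout. We also need the standard inequality
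\begin{equation}\label{split}
[B,B]\le[A\oplus C,A\oplus C]\quad\text{for an exact sequence }0\to A\to B\to C\to0,
\end{equation}
in which equality holds only if the sequence splits.

For a Euclidean quiver we use the following facts; see \cite{CB1,Ri1}, and \cite{Kac} for (E4).
\begin{itemize}
\item[(E1)] One has $\bra\delta,\_\ket=-\bra\_,\delta\ket$. An indecomposable $A$ is preprojective, regular or preinjective according as $\bra\bdim A,\delta\ket$ is positive, zero or negative. If $A$ belongs to an earlier one of these three classes than $B$, then $\Hom(B,A)=0=\Ext^1(A,B)$.
\item[(E2)] The regular representations form an abelian category. It is a direct sum of tubes, with no morphisms or extensions between different tubes. In a tube of rank $r$ the indecomposables are uniserial, their regular composition factors repeat with period $r$, and the bricks are those of regular length at most $r$. A tube contains finitely many indecomposables of each dimension vector.
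\item[(E3)] The tubes of rank one (homogeneous tubes) are parametrized by an open subset of $\bP^1$, and their indecomposables of a given regular length form an algebraic family. The simple regular object $R$ of such a tube has dimension vector $\delta$, and $[A,R]^1=[R,A]$ for all $A$. Only finitely many indecomposables of a given dimension vector lie outside these tubes.
\item[(E4)] The general representation of dimension vector $\bff$ is rigid, unless $\bra\bff,\delta\ket=0$ and it has a direct summand of dimension vector $\delta$.
\end{itemize}

\begin{lem}\label{tube}
Let $Q$ be Dynkin or Euclidean, let $L$ be indecomposable, and let $N$ be a brick. If $\Hom(L,N)\ne0$ and $\Ext^1(L,N)\ne0$, then $Q$ is Euclidean, $L$ and $N$ lie in the same tube, and $[L,N]=1$.
\end{lem}
\begin{proof}
The Auslander--Reiten formula gives a non-zero map $N\to\tau L$, so $L$ and $N$ lie on a cycle of non-zero non-invertible maps between indecomposables. Such cycles exist only inside tubes. The regular composition factors of $N$ are pairwise non-isomorphic. Hence only one regular subrepresentation of $N$ has the same regular top as $L$, and it is a brick. All non-zero maps $L\to N$ have this image and, since $L$ is uniserial, the same kernel. So they are proportional.
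\end{proof}

\subsection{Quiver Grassmannians}\label{QG}
We refer to \cite{Sch,CR} and \cite[Section 2]{CFR1}. Throughout we put
\[
Z=\Gr_\be(M),\qquad D=\bra\be,\bff\ket,\qquad V=M/U\ \text{ for }U\in Z,
\]
and likewise $V_0=M/U_0$. The scheme $Z$ is the zero scheme of a section of the bundle $\mathcal E=\bigoplus_{\alpha:i\to j}\Hom(\cU_i,M_j/\cU_j)$ on $\Gr_\be(\bd)=\prod_i\Gr_{e_i}(M_i)$, where the $\cU_i$ are the tautological bundles. Counting equations gives
\begin{equation}\label{low}
\dim Z'\ge D\quad\text{for every irreducible component }Z'\text{ of }Z.
\end{equation}
If $M$ varies in a family over an irreducible base $B$, the same count bounds the components of the total space from below by $D+\dim B$.

The tangent space of $Z$ at $U$ is $\Hom(U,V)$. If $Z$ has minimal dimension, it is a local complete intersection. In that case it is reduced as soon as it is generically reduced, and $U$ is a smooth point if and only if $\Ext^1(U,V)=0$.

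The subrepresentations of a representation $A$ which are isomorphic to a given $L$ form, if there are any, a set of dimension $[L,A]-[L,L]$. Linear duality gives an isomorphism $\Gr_\be(M)\simeq\Gr_\bff(M^*)$, $U\mapsto V^*$, where $M^*$ is a representation of the opposite quiver. It preserves all our hypotheses, and it exchanges preprojectives and preinjectives.

\subsection{A stratification}\label{strat}
As in \cite{CFR1}, a decomposition $M=M'\oplus M''$ yields locally closed strata
\[
\cS_\bk=\{U\in Z:\ \bdim(U\cap M'')=\bk\}.
\]
Call $(K,C)$ an \emph{admissible pair} if $K\subset M''$, $C=M'/U'$ and $\bdim(U'\oplus K)=\be$. We write $\bk$ and $\bc$ for the dimension vectors of $K$ and $C$, so that $\bk-\bc=\be-\bdim M'$. Every $U\in Z$ defines the admissible pair $(U\cap M'',M/(U+M''))$. This gives a surjection
\[
\cS_\bk\to\Gr_{\be-\bk}(M')\times\Gr_\bk(M'')
\]
whose fibres are the spaces $\Hom(U',M''/K)$. By \eqref{low}, a non-empty stratum satisfies
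\begin{equation}\label{stratum}
\dim\cS_\bk\ge\bra\be-\bk,\bc\ket+\bra\bk,\bff-\bc\ket+\bra\be-\bk,\bff-\bc\ket=D-\bra\bk,\bc\ket.
\end{equation}

\begin{lem}\label{dense}
Let $Z$ be irreducible of minimal dimension, and let $(K,C)$ be an admissible pair with $\bra\bk,\bc\ket\le0$. Then $\Ext^1(K,C)=0$.
\end{lem}
\begin{proof}
By \eqref{stratum}, $\bra\bk,\bc\ket=0$ and $\cS_\bk$ is dense. Hence $\bdim(U\cap M'')\ge\bk$ for all $U\in Z$. The kernel and cokernel of a non-zero map $K\to C$ would form an admissible pair with smaller $\bk$. So $\Hom(K,C)=0$, and therefore $\Ext^1(K,C)=0$.
\end{proof}

\subsection{Jets}
Put $\cO_m=\bC[t]/(t^m)$ and $\jM=M\otimes\cO_m$. By a \emph{module} we mean a module over $\bC Q\otimes\cO_m$. The symbols $\Hom$, $\Ext^1$ and $\bdim$ without subscript always refer to the underlying representations of $Q$.

Let $J_m(Z)$ be the scheme of $\cO_m$-valued points of $Z$, which we call \emph{jets}. A jet is a submodule $\jU\subset\jM$ such that each $\jU_i$ is free of rank $e_i$ over $\cO_m$. It lies over the point $U=\jU/t\jU$ of $Z$. The quotient $\jV=\jM/\jU$ is filtered by $m$ copies of $V=\jV/t\jV$.

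\begin{thm}[{\cite[Theorem 0.1, Propositions 1.4 and 1.7]{Mu}}]\label{mustata}
Let $Z$ be a reduced and irreducible local complete intersection of dimension $D$. Suppose that, for every $m\ge2$, the points of $J_m(Z)$ lying over singular points of $Z$ form a set of dimension less than $mD$. Then $Z$ is normal and has rational singularities.
\end{thm}

\begin{lem}\label{fibre}
Let $\jL\subset\jM$ be a submodule and $\bc=\bdim\jM/\jL$. The jets $\jU\subset\jL$ with $\Ext^1(U,\jL/\jU)=0$ form a set of dimension at most $mD-\bra\be,\bc\ket$.
\end{lem}
\begin{proof}
Put $T=\jL/\jU$. The tangent space at $\jU$ to the scheme of submodules of $\jL$ is the space of module homomorphisms $\jU\to T$. This is the kernel of
\[
\Phi_T:\bigoplus_i\Hom_{\cO_m}(\jU_i,T_i)\to\bigoplus_{\alpha:i\to j}\Hom_{\cO_m}(\jU_i,T_j).
\]
Both terms are exact functors of $T$, because the $\jU_i$ are free. For a module $T'$ killed by $t$, the cokernel of $\Phi_{T'}$ is $\Ext^1(U,T')$. Each $t^aT/t^{a+1}T$ is a quotient of $T$, so this cokernel vanishes for all of them. Thus $\Phi_T$ is surjective, and its kernel has dimension $\bra\be,\bdim T\ket=\bra\be,m\bff-\bc\ket$.
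\end{proof}

\section{Reducedness and vanishing of extensions}\label{VE}

\subsection{Reducedness}
The next proof uses a bundle with a section vanishing at a single point. This device is modelled on the description of the diagonal in \cite[Section 4]{CEFR}. The vanishing in its first paragraph is also a case of the asymptotic formula of \cite{CB2}.

\begin{prop}\label{reduced}
Let $Q$ be arbitrary, and let $Z$ be irreducible of minimal dimension. If there is a rigid representation of dimension vector $\be$ or $\bff$, then $Z$ is reduced.
\end{prop}
\begin{proof}
By duality we may assume that $N$ is rigid of dimension vector $\bff$. Let $\tilde M$ be any representation of dimension vector $\bd$ such that $\tilde Z=\Gr_\be(\tilde M)$ has minimal dimension. We claim that $\Ext^1(U,N)=0$ for all $U\in\tilde Z$. Otherwise, choose a minimal $L\subset U$ with $\Ext^1(L,N)\neq0$, and put $\bl=\bdim L$. Applying \eqref{low} to $\Gr_{\be-\bl}(\tilde M/L)\subset\tilde Z$ gives $\bra\bl,\bff\ket\ge0$. So there is a non-zero map $L\to N$. The functor $\Ext^1(\_,N)$ vanishes on its kernel by minimality, and on its image by rigidity of $N$. This contradiction proves the claim.

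The universal Grassmannian of pairs $(\tilde M,U)$ is irreducible. The conditions $\dim\Gr_\be(\tilde M)=D$ and $\tilde M/U\simeq N$ define non-empty open subsets of it. So we can choose $\tilde M$ as above together with a surjection $\tilde M\to N$. By the claim, $\Hom(\cU,N)$ is a vector bundle of rank $D$ on $\tilde Z$. Its top Chern class is the restriction of the class
\[
\gamma=c_D\Big(\bigoplus_i\Hom(\cU_i,N_i)-\bigoplus_{\alpha:i\to j}\Hom(\cU_i,N_j)\Big)
\]
on $\Gr_\be(\bd)$. The surjection defines a section of this bundle, whose zero scheme is the reduced point $\ker(\tilde M\to N)$. As $\tilde Z$ is Cohen--Macaulay, $\gamma\cap[\tilde Z]$ has degree one \cite[Proposition 14.1]{Fu}. By the same reference, both $[Z]$ and $[\tilde Z]$ represent the top Chern class of $\mathcal E$. Writing $[Z]=\mu[Z_{\rm red}]$, we obtain $\mu\cdot\deg(\gamma\cap[Z_{\rm red}])=1$. Hence $\mu=1$, and $Z$ is reduced.
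\end{proof}

\begin{cor}\label{reduction}
Let $Q$ be Dynkin or Euclidean, and let $Z$ be irreducible of minimal dimension. Then $Z_{\rm red}$ is a quiver Grassmannian $\Gr_\be(M')$ of minimal dimension, for some $M'\subset M$. If $Z$ is not reduced, then $Q$ is Euclidean and $\bra\be,\delta\ket=\bra\bff,\delta\ket=0$.
\end{cor}
\begin{proof}
Suppose that $Z$ is not reduced. By Proposition \ref{reduced} and (E4), $Q$ is Euclidean, $\bra\be,\delta\ket=\bra\bff,\delta\ket=0$, and the general representation of dimension vector $\bff$ has a quotient of dimension vector $\delta$. Having such a quotient is a closed condition. So for $U\in Z$ there is $M'$ with $U\subset M'\subset M$ and $\bdim M/M'=\delta$. The closed subscheme $\Gr_\be(M')\subset Z$ is non-empty, of dimension at least $\bra\be,\bff-\delta\ket=D$. It therefore has the same points as $Z$, and it has minimal dimension. We conclude by induction on $\dim M$.
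\end{proof}

\subsection{Extensions with a general point}

\begin{prop}\label{key}
Let $Q$ be Dynkin or Euclidean, and let $Z$ be reduced, irreducible and of minimal dimension. For every $U\in Z$ and general $U_0\in Z$ we have
\[
\Ext^1(U_0,V)=0=\Ext^1(U,V_0).
\]
\end{prop}
\begin{proof}
By duality it suffices to prove the first equality. Every representation $V$ is filtered by bricks which are quotients of $V$. Indeed, if $g$ is a non-zero non-invertible endomorphism, then $g(V)$ and $V/g(V)$ are proper quotients of $V$, and induction applies.

So let $N=M/M'$ be a brick such that $\Gr_\be(M')\subset Z$ is non-empty, and put $\bn=\bdim N$. By semicontinuity it suffices to find one point of $Z$ on which $\Ext^1(\_,N)$ vanishes. Changing notation, choose $U\in\Gr_\be(M')$ such that the constructible functions $[\tilde U,\tilde U]$, $[\tilde U,N]$ and $s(\tilde U)$ of $\tilde U\in\Gr_\be(M')$ are constant near $U$. Write $U=U'\oplus L$ with $L$ indecomposable, and put $\bl=\bdim L$ and $h=[L,U']$. We show that $\Ext^1(L,N)=0$.

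\emph{Step 1: moving $L$ inside $M'$.}
Let $B$ be a small open neighbourhood of $U$ in a reduced irreducible component through $U$ of
\[
\{\tilde U\in\Gr_\be(M'):\ U'\subset\tilde U\}=\Gr_\bl(M'/U').
\]
Then $\dim B\ge\bra\bl,\bff-\bn\ket$. For $\tilde U\in B$, inequality \eqref{split} and semicontinuity give
\[
[\tilde U,\tilde U]\le[U'\oplus\tilde U/U',\,U'\oplus\tilde U/U']\le[U,U].
\]
The outer terms are equal. Hence $U'$ is a direct summand of $\tilde U$. Moreover, each of the four upper semicontinuous functions which add up to the middle term is constant on $B$.

Let $\cL\subset\Gr_\bl(M')$ be the locally closed set of all complements $\tilde L$ to $U'$ in the various $\tilde U\in B$. By the above and the choice of $U$, every $\tilde L\in\cL$ is indecomposable, and
\begin{equation}\label{const}
[\tilde L,U']=h,\qquad[\tilde L,\tilde L]=[L,L],\qquad[\tilde L,N]=[L,N].
\end{equation}
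The complements in $\tilde U$ are the solutions of a solvable system of linear equations of constant rank. So $\cL\to B$ is an affine bundle of rank $h$. Thus $\cL$ is irreducible, contains $L$, and has dimension at least $\bra\bl,\bff-\bn\ket+h$.

\emph{Step 2: moving the quotient inside $M$.}
The pairs $(\tilde L,\tilde U)\in\cL\times Z$ with $\tilde L\subset\tilde U$ form the family of Grassmannians $\Gr_{\be-\bl}(M/\tilde L)$ over $\cL$. Let $F$ be an irreducible component of this family through $(L,U)$. Then
\[
\dim F\ge\dim\cL+\bra\be-\bl,\bff\ket\ge D+h-\bra\bl,\bn\ket.
\]
The fibre of $F\to Z$ through $(L,U)$ lies in $\Gr_\bl(U)$, whose tangent space at $L$ is $\Hom(L,U')$. So the general non-empty fibre has dimension at most $h$. Since $\dim Z=D$, we get $\bra\bl,\bn\ket\ge0$. If equality holds, then $F\to Z$ is dominant with general fibre of dimension $h$.

\emph{Step 3: the case of equality.}
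Suppose that $\Ext^1(L,N)\ne0$. Then $\Hom(L,N)\neq0$ by Step 2, and Lemma \ref{tube} gives $[L,N]=1$. Therefore $\bra\bl,\bn\ket=0$. By \eqref{const} and Lemma \ref{tube}, all $\tilde L\in\cL$ lie in the tube of $N$. They fall into finitely many isomorphism classes, whose orbits have the same dimension by \eqref{const}. None of these orbits lies in the closure of another, and $\cL$ is irreducible. So all $\tilde L\in\cL$ are isomorphic to $L$.

By Step 2, a general $U_0\in Z$ contains an $h$-dimensional family of subrepresentations isomorphic to $L$. Hence
\[
[L,U_0]\ge h+[L,L]=[L,U].
\]
By semicontinuity, $[L,U_0]=[L,U]$, and the function $[L,\_]$ is constant on a neighbourhood of $U$ in $Z$.

Since $Z$ is reduced, $\Hom(L,\cU)$ is a vector bundle on this neighbourhood, and the inclusion $\iota:L\to U$ extends to a local section. Restrict this section to a tangent vector $\psi\in\Hom(U,V)$. We obtain a map $\iota+tg:L\to M\otimes\cO_2$ with image in the first order deformation of $U$ defined by $\psi$. This means that $g:L\to M$ lifts $\psi\iota$. As $L$ is a direct summand of $U$, it follows that $\Hom(L,M)\to\Hom(L,V)$ is surjective. Therefore
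\[
[L,V]=[L,M]-[L,U]=[L,M]-[L,U_0]\le[L,V_0].
\]
Now $U_0$ is a smooth point and $L$ embeds into $U_0$. So $\Ext^1(L,V_0)=0$ and $[L,V_0]=\bra\bl,\bff\ket$. The inequality forces $\Ext^1(L,V)=0$. But $N$ is a quotient of $V$, so $\Ext^1(L,N)=0$, a contradiction.
\end{proof}

\subsection{Homogeneous tubes}
Call a tube \emph{free} if it is homogeneous and contains no direct summand of $M$. For a Dynkin quiver there are no free tubes.

Let $Q$ be Euclidean. Write $M=M'\oplus M''$, where $M''$ is the sum of the preinjective summands. If $C$ lies in a free tube, then by (E1) and (E2)
\begin{equation}\label{free}
\Hom(C,M')=0=\Hom(M'',C),\qquad[M,C]=\bra\bdim M',\bdim C\ket.
\end{equation}

\begin{lem}\label{homog}
Let $Z$ be irreducible of minimal dimension. Let $R$ be the simple regular object of a free tube, and suppose that $[M,R]=\bra\be,\delta\ket$. Then there is no $U\in Z$ such that $R$ is both a subrepresentation of $U$ and a quotient of $V$.
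\end{lem}
\begin{proof}
Suppose that $U$ is such a point. By \eqref{free}, its admissible pair $(K,C)$ has an embedding $R\subset K$ and a surjection $\pi:C\to R$. Among all admissible pairs with such an embedding and such a surjection, choose one with $\dim K$ minimal.

A non-zero map $K/R\to\ker\pi$ would induce a map $K\to C$ whose kernel and cokernel form a smaller pair of the same kind. Hence $\Hom(K/R,\ker\pi)=0$, and so $\bra\bk-\delta,\bc-\delta\ket\le0$. By \eqref{free},
\[
\bra\bk-\bc,\delta\ket=\bra\be,\delta\ket-\bra\bdim M',\delta\ket=0.
\]
Using (E1) we find
\[
\bra\bk,\bc\ket=\bra\bk-\delta,\bc-\delta\ket+\bra\bk-\bc,\delta\ket\le0.
\]
Lemma \ref{dense} gives $\Ext^1(K,C)=0$. This is absurd, because $\Ext^1(K,C)$ surjects onto $\Ext^1(R,R)\ne0$.
\end{proof}

\section{Jets and normality}\label{JN}
In this section $Q$ is Dynkin or Euclidean, and $m\ge2$ is fixed. Define the \emph{weight} of an indecomposable representation $C$ by
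\[
w(C)=\begin{cases}[M,C]-\bra\be,\bdim C\ket&\text{if $C$ lies in a free tube},\\
[M,C]-\bra\be,\bdim C\ket-1&\text{otherwise},\end{cases}
\]
and extend $w$ additively to direct sums. Call a jet $\jU$ \emph{small} if there is a submodule $T\subset\jV$ with $\Ext^1(U,T)=0$ and $w(\jV/T)<0$.

\begin{prop}\label{small}
The small jets form a set of dimension less than $mD$.
\end{prop}
\begin{proof}
Fix a representation $C$. A submodule $\jL\subset\jM$ with $\jM/\jL\simeq C$ as representations of $Q$ is the kernel of a surjection $\jM\to C$. Such a surjection is determined by a nilpotent endomorphism of $C$ (the action of $t$) and a map $M\to C$. The group ${\rm Aut}(C)$ acts freely on these data without changing $\jL$.

Modulo its radical, $\End(C)$ is a product of matrix algebras whose sizes add up to $s(C)$. So the nilpotent elements have codimension $s(C)$ in $\End(C)$. Hence these submodules $\jL$ form a set of dimension at most $[M,C]-s(C)$.

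By (E3), the representations of dimension vector at most $m\bd$ lie in finitely many families of the following kind. The summands outside the free tubes are fixed. The remaining $p$ summands have fixed regular lengths, and each varies in one parameter through the free tubes. By \eqref{free}, the numbers $[M,C]$ and $w(C)$ are constant in such a family. By Lemma \ref{fibre}, the pairs $\jU\subset\jL$ with $\jM/\jL$ in the family and $\Ext^1(U,\jL/\jU)=0$ form a constructible set of dimension at most
\[
p+[M,C]-s(C)+mD-\bra\be,\bdim C\ket=mD+w(C).
\]
The small jets are those which arise from the families with $w(C)<0$.
\end{proof}

\begin{prop}\label{notsmall}
Let $Z$ be reduced, irreducible and of minimal dimension. Let $\jU$ be a jet which lies over a singular point $U$ and is not small. Then $Q$ is Euclidean, and:
\begin{enumerate}
\item $V$ has a quotient $R$ which is the simple regular object of a free tube and satisfies $\Hom(R,U)\ne0$ and $[M,R]=\bra\be,\delta\ket$;
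\item $V$ has no preprojective direct summand.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $U_0$ as in Proposition \ref{key}. The representations filtered by quotients of $V_0$ are closed under quotients and extensions. So $\jV$ has a largest subrepresentation $T$ of this kind. It is stable under $t$, and $C=\jV/T$ satisfies $\Hom(V_0,C)=0$.

Since $\Ext^1(U,V_0)=0$, we have $\Ext^1(U,T)=0$. Since $\Ext^1(U_0,V)=0$ and $\jV$ is filtered by copies of $V$, we have $\Ext^1(U_0,C)=0$. Hence every indecomposable summand $C'$ of $C$ satisfies
\[
[M,C']\le[V_0,C']+[U_0,C']=\bra\be,\bdim C'\ket.
\]
As $\jU$ is not small, $w(C)\ge0$. So every $C'$ lies in a free tube, and equality holds in the last display.

The representation $V$ is an extension of $C/tC$ by a quotient of $T$. Since $U$ is singular, $\Ext^1(U,V)\ne0$, and therefore $\Ext^1(U,C/tC)\ne0$. In particular $C\ne0$, and $Q$ is Euclidean. By (E2), $C/tC$ is regular, and its summands lie in tubes which contain summands of $C$. So one of these tubes has a simple regular object $R$ which is a quotient of $C/tC$ and satisfies $\Ext^1(U,R)\ne0$. Then $\Hom(R,U)\ne0$ by (E3). The equality for a summand $C'$ in this tube, together with \eqref{free}, gives $[M,R]=\bra\be,\delta\ket$. This proves (1).

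As $R$ embeds into $C$, we have $\Hom(V_0,R)=0$. By (E1), $V_0$ has no preprojective summand. If $A$ is a preprojective summand of $V$, then $\Hom(V_0,A)=0$, so the surjection $\jV\to A$ factors through $C$. Since $C$ is regular, $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Corollary \ref{reduction} we may assume that $Z$ is reduced. It is then a local complete intersection variety of dimension $D$. The isomorphism $Z\simeq\Gr_\bff(M^*)$ identifies the jets of the two schemes. We claim that every jet $\jU$ over a singular point $U$ is small for $\Gr_\be(M)$ or for $\Gr_\bff(M^*)$.

Suppose that it is small for neither. Take $R$ as in Proposition \ref{notsmall}(1). Part (2) of that proposition, applied to $\Gr_\bff(M^*)$, shows that $U$ has no preinjective summand. By (E1), $U$ has no non-zero preinjective subrepresentation. Every proper quotient of the simple regular representation $R$ is preinjective. So a non-zero map $R\to U$ is injective. This contradicts Lemma \ref{homog} and proves the claim.

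By Proposition \ref{small}, the jets over singular points form a set of dimension less than $mD$. Theorem \ref{mustata} now applies.
\end{proof}

\section{Principal quiver Grassmannians of arbitrary quivers}\label{PG}
Let $Q$, $X$, $Y$ and $\Sigma$ be as in Theorem \ref{C}. Thus $M=X\oplus Y$, $\be=\bdim X$ and $\bff=\bdim Y$. We use the stratification of Section \ref{strat} with $M'=X$ and $M''=Y$. Here $\bk=\bc$, and $\cS_\bc$ is non-empty exactly for $\bc\in\Sigma$.

\begin{lem}\label{strata}
For $\bc\in\Sigma$, the stratum $\cS_\bc$ is irreducible of dimension $D-q(\bc)$ and meets the closure of $\cS_0$. The stratum $\cS_0$ is open and consists of smooth points of $Z$.
\end{lem}
\begin{proof}
Non-empty quiver Grassmannians of rigid representations are irreducible of minimal dimension \cite{CR}, \cite[Proposition 38]{CEFR}. Since $\Ext^1(U',Y/K)=0$ for all $U'\subset X$ and $K\subset Y$, the stratum $\cS_\bc$ is a vector bundle over $\Gr_{\be-\bc}(X)\times\Gr_\bc(Y)$, and \eqref{stratum} is an equality. The points of $\cS_0$ are the graphs of maps $X\to Y$. They satisfy $\Ext^1(U,V)\simeq\Ext^1(X,Y)=0$, so they are smooth.

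If $K\subset Y$, then $\Ext^1(K,Y)=0$, so all representations close to $K$ embed into $Y$ as well. The dual statement holds for quotients of $X$. Hence a general representation $W$ of dimension vector $\bc$ admits both an embedding $W\subset Y$ and a surjection $\pi:X\to W$. The subrepresentation $\{(x,y)\in X\oplus W:\pi(x)=\lambda y\}$ lies in $\cS_0$ for $\lambda\ne0$, and in $\cS_\bc$ for $\lambda=0$.
\end{proof}

Put $\jX=X\otimes\cO_m$ and $\jY=Y\otimes\cO_m$. For a jet $\jU$, let $C$ be the cokernel of the projection $\jU\to\jX$, and put $\bc_a=\bdim t^{a-1}C/t^aC$. We call $(\bc_1,\dots,\bc_m)$ the \emph{type} of $\jU$. The underlying point $U$ lies in $\cS_{\bc_1}$.

\begin{prop}\label{types}
For every jet, all $\bc_a$ belong to $\Sigma$. The jets of a given type form a set of dimension at most $mD-\sum_aq(\bc_a)$.
\end{prop}
\begin{proof}
Each $t^{a-1}C/t^aC$ is a quotient of $X$. At each vertex, the map $\jU\to\jX$ is a square matrix over $\cO_m$. By the Smith normal form, its kernel and cokernel are isomorphic $\cO_m$-modules. So, with $\jK=\jU\cap\jY$, the subrepresentation $t^{a-1}\jK\cap t^{m-1}\jY$ of $t^{m-1}\jY\simeq Y$ has dimension vector $\bc_a$. This proves that $\bc_a\in\Sigma$.

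Next we count the submodules $\jL\subset\jX$ whose quotient has the given type. Forgetting the arrows, the collections $(\jL_i\subset\jX_i)_i$ of this type form one orbit $\Omega$ of the group $G=\prod_i{\rm GL}_{\cO_m}(\jX_i)$. In suitable bases, $\jL_i=\bigoplus_ut^{\lambda_u}\cO_m$ and $\jL_j=\bigoplus_vt^{\mu_v}\cO_m$ with $0\le\lambda_u,\mu_v\le m$. So the $\cO_m$-linear maps $\jX_i\to\jX_j$ sending $\jL_i$ into $\jL_j$ form a subspace of codimension
\[
\sum_{u,v}\max(\mu_v-\lambda_u,0)=\sum_a(e_i-c_{a,i})\,c_{a,j}.
\]
Taking $i=j$ and summing over the vertices gives $\dim\Omega$. Let $\mathcal R$ be the space of all $\cO_m$-linear representations of $Q$ on $(\jX_i)_i$. The pairs in $\mathcal R\times\Omega$ consisting of a representation and a submodule form a vector bundle over $\Omega$. By the formula, its total space has dimension
\[
\dim\mathcal R+\sum_a\bra\be-\bc_a,\bc_a\ket.
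\]
The $G$-orbit of $\jX$ is open in $\mathcal R$. Indeed, the differential of the orbit map is obtained from that for $X$ by tensoring with $\cO_m$, and $X$ is rigid. Hence the submodules $\jL\subset\jX$ in question form a set of dimension at most $\sum_a\bra\be-\bc_a,\bc_a\ket$.

Finally, let $\jU$ have image $\jL$ in $\jX$. Then $(\jL\oplus\jY)/\jU$ is a quotient of $\jY$, and $\Ext^1(U,Y)=0$ because $\Ext^1(M,Y)=0$. By Lemma \ref{fibre}, applied to $\jL\oplus\jY$, these jets form a set of dimension at most $mD-\sum_a\bra\be,\bc_a\ket$. Adding the two bounds proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Part (1) follows from Lemma \ref{strata}.

Suppose that $q\ge0$ on $\Sigma$. Then $Z$ has minimal dimension, so it is a local complete intersection. Proposition \ref{types} gives $\dim J_2(Z)\le2D$. Since $J_2(Z)$ is the total tangent space, the tangent space at a general point of each component has dimension $D$. So $Z$ is reduced. Conversely, suppose that $Z$ is Cohen--Macaulay. Being connected, it is equidimensional, and it contains the open set $\cS_0$ of dimension $D$. So $q\ge0$ on $\Sigma$ by (1). This proves (2).

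If $Z$ is normal, then it is irreducible, because it is connected. If $Z$ is irreducible, then all strata other than $\cS_0$ have dimension less than $D$, so $q>0$ on $\Sigma\setminus\{0\}$. Assume this positivity. By (2), \eqref{low} and Lemma \ref{strata}, $Z$ is a reduced and irreducible local complete intersection of dimension $D$. A jet over a singular point has $\bc_1\ne0$. By Proposition \ref{types} these jets form a set of dimension less than $mD$, and Theorem \ref{mustata} completes the proof of (3).
\end{proof}

\begin{cor}\label{principal}
Let $P=\bigoplus_iP_i^{a_i}$ and $I=\bigoplus_iI_i^{b_i}$, where $P_i$ and $I_i$ are the indecomposable projectives and injectives. Then Theorem \ref{C} applies to $\Gr_{\bdim P}(P\oplus I)$, with
\[
\Sigma=\Big\{\bc\ge0:\ c_i\le a_i+\sum_{\alpha:j\to i}c_j\ \text{ and }\ c_i\le b_i+\sum_{\alpha:i\to j}c_j\ \text{ for all }i\Big\}.
\]
If $Q$ is Euclidean, this Grassmannian is a reduced local complete intersection, and it is normal if and only if $\delta\notin\Sigma$. If $Q$ is wild and all $a_i$ and $b_i$ are large, it is not Cohen--Macaulay.
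\end{cor}
\begin{proof}
A quotient $C$ of $P$ is built vertex by vertex, starting at the sources, by choosing $C_i$ as an arbitrary quotient of $\bC^{a_i}\oplus\bigoplus_{\alpha:j\to i}C_j$. This gives the first set of inequalities, and the second is dual. For a Euclidean quiver, $q$ is non-negative and vanishes only on multiples of $\delta$. If a positive multiple of $\delta$ lies in $\Sigma$, so does $\delta$. For a wild quiver, some $\bc\ge0$ has $q(\bc)<0$, and it lies in $\Sigma$ once the $a_i$ and $b_i$ are large.
\end{proof}

\section{Wild quivers and examples}\label{WE}

\subsection{Wild quivers}
\begin{proof}[Proof of Theorem \ref{B}]
We construct an irreducible quiver Grassmannian of dimension $\bra\be,\bff\ket=1$ with both smooth and singular points. Such a curve is reduced by Section \ref{QG}, and it is not normal. We use induction on the number of vertices.

Suppose that $Q$ has two vertices, and hence $r\ge3$ arrows $1\to2$. For $v=(x,y,z)\in\bC^3$, let $F(v)$ be the $r\times r$ matrix with $x$ on the diagonal, $y$ on the superdiagonal, $z$ on the subdiagonal and in position $(r,1)$, and zeros elsewhere. Put $M_2=\bC^3$, and let $M_1$ be the kernel of the surjection
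\[
\bC^3\otimes\bC^r\to\bC^r,\qquad v\otimes u\mapsto F(v)u.
\]
The arrows act by the $r$ projections $M_1\subset\bC^3\otimes\bC^r\to\bC^3$. For $\be=(1,1)$ we have $\bff=(2r-1,2)$ and $\bra\be,\bff\ket=1$, and
\[
Z=\{(v,u)\in\bP^2\times\bP^{r-1}:\ F(v)u=0\}.
\]
The matrix $F(v)$ has rank at least $r-1$ for $v\ne0$. For $y\ne0$ one sees this by deleting the last row and the first column. For $y=0\ne x$ the matrix is invertible. For $x=y=0$ one deletes the first row and the last column. So $Z$ is isomorphic to the plane curve defined by
\[
\det F=\sum_{0\le k\le r/2}(-1)^k\binom{r-k}{k}x^{r-2k}(yz)^k+(-1)^{r-1}y^{r-1}z.
\]
As a polynomial in $x$, this is irreducible by Eisenstein's criterion at $z$. The curve is singular at $(0:0:1)$.

Now let $Q$ have at least three vertices. Then it has a quasi-simple regular rigid representation $E$ \cite{Ri2}. Consider the category
\[
E^\perp=\{A:\ \Hom(E,A)=0=\Ext^1(E,A)\}.
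\]
By a theorem of Strauss \cite{St}, there is an exact equivalence $\Phi:{\rm rep}(Q')\to E^\perp$, where $Q'$ is a connected wild acyclic quiver with one vertex less. The functor $\Phi$ is a tensor product with a bimodule and preserves $\Hom$ and $\Ext^1$. It therefore preserves the non-degenerate Euler form, and it is injective on dimension vectors.

Let $\Gr_{\be'}(M')$ be a curve of the required kind for $Q'$. Put $M=\Phi(M')$ and $\be=\Phi(\be')$. Every $U\in\Gr_\be(M)$ satisfies $\Hom(E,U)=0$ and $\bra\bdim E,\be\ket=0$, so it belongs to $E^\perp$. Thus $\Phi$ induces a bijective morphism $\Gr_{\be'}(M')\to\Gr_\be(M)$, and corresponding points have tangent spaces of the same dimension. So $\Gr_\be(M)$ is a curve of the required kind for $Q$.
\end{proof}

\subsection{Examples for the Kronecker quiver}
In the following examples $M_1=M_2$, and the two arrows act by the identity and by a nilpotent matrix $N$.

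\begin{example}
Let $N$ be a Jordan block of size two and $\be=\bff=\delta$. Then $Z$ is a double point, as noted in \cite[Remark 2.1]{CFR1}. So the exception in Theorem \ref{A} occurs.
\end{example}

\begin{example}
Let $N$ be a Jordan block of size three and $\be=(1,2)$, one of the cases studied in \cite{CE}. Then $D=2$, and $Z\subset\bP^2\times\bP^2$ is given by
\[
u_1v_1+u_2v_2+u_3v_3=0,\qquad u_1v_2+u_2v_3=0.
\]
The projection $(u,v)\mapsto v$ is bijective except for one fibre $\bP^1$, so $Z$ is irreducible of minimal dimension by \eqref{low}. In the chart $v_1=u_3=1$, eliminating $v_3$ leaves the equation
\[
(v_2-u_2)(u_1-u_2^2)=u_2^3.
\]
This is a surface singularity of type $A_2$. So the singularities in Theorem \ref{A}, which are canonical, need not be terminal, and $Z$ need not be regular in codimension two.
\end{example}

\begin{example}
Let $N$ consist of four Jordan blocks of size two, and let $\be=\bff=4\delta$, so that $D=0$. Then $Z$ parametrizes the $N$-stable four-dimensional subspaces of $\bC^8$. The standard chart centred at $\ker N$ is $\{\varphi\in{\rm Mat}_4(\bC):\varphi^2=0\}$, which is irreducible of dimension $8$. The connected group ${\rm Aut}(M)$ has three orbits on $Z$, distinguished by the rank of $N$ on the subspace, and all of them meet this chart. So $Z$ is irreducible.

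With its reduced structure, the chart is a cone of codimension $7$ which spans $\mathfrak{sl}_4$. Its ideal contains the entries of $\varphi^2$, which are $16$ linearly independent quadrics on $\mathfrak{sl}_4$. Hence $Z_{\rm red}$ is not a local complete intersection, and the assumption of minimal dimension cannot be removed from Theorem \ref{A}.
\end{example}

\begin{thebibliography}{CFFFR}
\bibitem[Bu]{Bu} N.~Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, arXiv:1809.05180.
\bibitem[CR]{CR} P.~Caldero, M.~Reineke, \emph{On the quiver Grassmannian in the acyclic case}, J. Pure Appl. Algebra 212 (2008).
\bibitem[CE]{CE} G.~Cerulli Irelli, F.~Esposito, \emph{Geometry of quiver Grassmannians of Kronecker type and canonical basis of cluster algebras}, arXiv:1003.3037.
\bibitem[CEFR]{CEFR} G.~Cerulli Irelli, F.~Esposito, H.~Franzen, M.~Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, arXiv:1804.07736.
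\bibitem[CFFFR]{CFFFR} G.~Cerulli Irelli, X.~Fang, E.~Feigin, G.~Fourier, M.~Reineke, \emph{Linear degenerations of flag varieties}, Math. Z. 287 (2017).
\bibitem[CFR1]{CFR1} G.~Cerulli Irelli, E.~Feigin, M.~Reineke, \emph{Quiver Grassmannians and degenerate flag varieties}, arXiv:1106.2399.
\bibitem[CFR2]{CFR2} G.~Cerulli Irelli, E.~Feigin, M.~Reineke, \emph{Degenerate flag varieties: moment graphs and Schr\"oder numbers}, arXiv:1206.4178.
\bibitem[CFR3]{CFR3} G.~Cerulli Irelli, E.~Feigin, M.~Reineke, \emph{Extremality of principal quiver Grassmannians}, arXiv:2607.20336.
\bibitem[CL]{CL} G.~Cerulli Irelli, M.~Lanini, \emph{Degenerate flag varieties of type A and C are Schubert varieties}, Int. Math. Res. Not. (2015).
\bibitem[CB1]{CB1} W.~Crawley-Boevey, \emph{Lectures on representations of quivers}, Oxford, 1992.
\bibitem[CB2]{CB2} W.~Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. 348 (1996).
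\bibitem[FeF]{FeF} S.~Fedotov, E.~Feigin, \emph{PrIncipal quiver Grassmannians: conjectures}, arXiv:2512.09731.
\bibitem[FF]{FF} E.~Feigin, M.~Finkelberg, \emph{Degenerate flag varieties of type A: Frobenius splitting and BW theorem}, Math. Z. 275 (2013).
\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra 78 (1982).
\bibitem[LW]{LW} O.~Lorscheid, T.~Weist, \emph{Representation type via Euler characteristics and singularities of quiver Grassmannians}, arXiv:1706.00860.
\bibitem[Mu]{Mu} M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001).
\bibitem[Re]{Re} M.~Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory 16 (2013).
\bibitem[Ri1]{Ri1} C.~M.~Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.
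\bibitem[Ri2]{Ri2} C.~M.~Ringel, \emph{The regular components of the Auslander--Reiten quiver of a tilted algebra}, Chinese Ann. Math. Ser. B 9 (1988).
\bibitem[Ri3]{Ri3} C.~M.~Ringel, \emph{Quiver Grassmannians for wild acyclic quivers}, arXiv:1703.08782.
\bibitem[Sch]{Sch} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem[St]{St} H.~Strauss, \emph{On the perpendicular category of a partial tilting module}, J. Algebra 144 (1991), 43--66.
\bibitem[Ve]{Ve} T.~Vernet, \emph{Rational singularities for moment maps of totally negative quivers}, arXiv:2209.14791.
\end{thebibliography}

\end{document}
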